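\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[totalwidth=14cm,totalheight=22cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title[Polytopes inscribed in quadrics]{Polytopes inscribed in quadrics in dimension four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Danciger, Maloni and Schlenker, the same convex polyhedra can be inscribed in the cylinder and in the one-sheeted hyperboloid, and all of them can be inscribed in the sphere. We prove that none of these implications holds in any dimension $d\geq4$: for each of the three quadrics there is a $d$-polytope which is inscribable in it and in neither of the other two. In particular, there are ideal anti-de Sitter polytopes with no hyperbolic counterpart, and ideal half-pipe polytopes which regenerate to neither geometry. We also show that the index of the quadric needed to inscribe a polytope can be arbitrarily large.
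\end{abstract}

\maketitle

\section{Introduction}

This paper is about how the possibility of inscribing a convex polytope in a quadric depends on the quadric. Our main result is Theorem \ref{teo:main}. To put it in context, we first review the three-dimensional case, where the dependence is completely understood.

\subsection*{Steiner's question in dimension three}

A convex polytope is \emph{inscribed} in a quadric if it meets the quadric exactly in its vertices. It is \emph{inscribable} if some combinatorially equivalent polytope is inscribed. In 1832 Steiner \cite{Steiner} asked whether every polyhedron is inscribable in the sphere, or in some other quadric. For the sphere, the first counterexamples are due to Steinitz \cite{Steinitz}. A complete characterisation came much later \cite{HRS,Rivin}, from the study of ideal polyhedra in hyperbolic space.

Up to projective transformations, two more quadrics are relevant: the one-sheeted hyperboloid and the cylinder. The first bounds anti-de Sitter space. The second bounds half-pipe space, introduced by Danciger \cite{Danciger} as the intermediate geometry in a transition between the hyperbolic and the anti-de Sitter one. Using these geometries, Danciger, Maloni and Schlenker proved the following \cite[Theorem 1.1]{DMS}. For a convex polyhedron, these conditions are equivalent:
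\begin{itemize}
\item[(C)] it is inscribable in the cylinder;
\item[(H)] it is inscribable in the hyperboloid;
\item[(S)] it is inscribable in the sphere, and its graph has a Hamiltonian cycle.
\end{itemize}
So, in dimension three, the other quadrics give no combinatorial type that the sphere does not. (The situation changes if the edges are allowed to cross the quadric \cite{CS}. We do not allow this.)

\subsection*{Three independent problems in higher dimension}

In dimension $d\geq4$ a good deal is known about the sphere. There are obstructions to inscribability \cite{GZ,DLL} and universality theorems \cite{APT}; see \cite{PZ} for a survey. As far as we know, it has remained open whether the other quadrics give anything new, and whether the cylinder and the hyperboloid still give the same polytopes. The method of \cite{DMS}, a parametrisation of ideal polyhedra by their dihedral angles, is specific to dimension three.

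We call \emph{sphere}, \emph{cylinder} and \emph{hyperboloid} the projective closures of the quadrics
\begin{equation}\label{eq:family}
y_1^2+\ldots+y_{d-1}^2+t\,y_d^2=1
\end{equation}
for $t>0$, $t=0$ and $t<0$, respectively. We answer both questions in every dimension:

\begin{theorem}\label{teo:main}
For every $d\geq4$ there are convex $d$-polytopes $\cP_S$, $\cP_C$ and $\cP_H$ such that:
\begin{itemize}
\item $\cP_S$ is inscribable in the sphere, and in no other quadric;
\item $\cP_C$ is inscribable in the cylinder, and in no non-degenerate quadric;
\item $\cP_H$ is inscribable in the hyperboloid, but neither in the sphere nor in the cylinder.
\end{itemize}
When $d=4$, the hyperboloid is the only quadric in which $\cP_H$ is inscribable.
\end{theorem}

The first two examples are given by explicit coordinates. For instance, when $d=4$ the polytope $\cP_C$ is the convex hull of the sixteen points
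$$\left(s,\ t,\ s^2+t^2,\ s^3+2t^3\right),\qquad s,t\in\{-3,-1,1,3\}.$$

As the dimension grows, more quadrics become available. A polytope inscribed in a non-degenerate quadric is an ideal polytope in a pseudo-hyperbolic space $\mathbb H^{d-m,m}$, where $m=0$ for hyperbolic and $m=1$ for anti-de Sitter space. One could hope that a bounded number of timelike directions is always enough. This is not the case:

\begin{theorem}\label{teo:index}
For every $m\geq1$ and $d\geq5m-1$ there is an ideal $d$-polytope in $\mathbb H^{d-m,m}$ which is not combinatorially equivalent to an ideal polytope in $\mathbb H^{d-k,k}$ for any $k<m$.
\end{theorem}

Our polytopes are not simplicial. For $\cP_C$ this cannot be avoided, because a simplicial polytope inscribed in the cylinder is inscribable in both the other quadrics (Proposition \ref{prop:transition}). We do not know whether a simplicial polytope inscribed in the hyperboloid is always inscribable in the sphere.

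\subsection*{The proofs: right angles and obtuse angles}

In each example, the combinatorics of a few faces forces metric relations which only hold in certain signatures. We use two mechanisms.

The first produces right angles. The three lateral edges of a triangular prism lie on concurrent lines, and the two points where the opposite sides of an inscribed quadrilateral meet are orthogonal. Chains of prisms thus give families of mutually orthogonal vectors. In $\cP_S$ we find $d$ of them, all positive. In $\cP_C$ we find two orthogonal subspaces whose dimensions are too large for a non-degenerate form. The idea of imposing incidences on a polytope through its faces is familiar from Richter-Gebert's work \cite{RG}, and the same orthogonality appears in the theory of quadrilateral nets in quadrics \cite{BPR}.

The second produces obtuse angles. Using Rivin's theorem, we construct a polyhedron with an edge whose dihedral angle exceeds $\pi/2$ in every ideal hyperbolic realisation. Four copies of it, placed around that edge, have total angle greater than $2\pi$. This cannot happen on the boundary of a convex hyperbolic 4-polytope. In anti-de Sitter space, instead, the excess angle is absorbed by bending in a timelike direction, as in the spacetimes of Monclair, Schlenker and Tholozan \cite{MST}. This gives $\cP_H$. Theorem \ref{teo:index} follows by combining the two mechanisms.

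\subsection*{Organisation of the paper}

Section \ref{sec:quadrics} fixes the terminology and collects some elementary constructions. The two mechanisms are developed in Sections \ref{sec:prisms} and \ref{sec:three}. We prove Theorem \ref{teo:main} in Section \ref{sec:examples} and Theorem \ref{teo:index} in Section \ref{sec:index}.

\section{Quadrics and ideal polytopes}\label{sec:quadrics}

In this section we express inscribability in terms of quadratic forms.

\subsection{Inscribed polytopes}

Let $V$ be a real vector space of dimension $d+1\geq3$. A \emph{$d$-polytope} $\cP$ is the projectivisation of a pointed polyhedral cone in $V$ with non-empty interior. We represent its vertices by vectors of this cone. A polytope in $\R^d$ is identified with its image in $\{1\}\times\R^d$. A \emph{realisation} of $\cP$ is a polytope with the same face lattice.

Let $q$ be a quadratic form on $V$, with bilinear form $\langle\cdot,\cdot\rangle$, and suppose that $\cP$ is inscribed in $\{q=0\}$. The complement of the vertices in $\cP$ is connected, so $q$ has constant sign on it. \emph{We always choose this sign to be negative.} The vertices then satisfy
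\begin{equation}\label{eq:gram}
q(v_i)=0,\qquad\langle v_i,v_j\rangle<0\quad\text{for }i\neq j.
\end{equation}

\begin{lemma}\label{lem:gram}
A finite set of vectors which spans $V$ and satisfies \eqref{eq:gram} is the vertex set of a polytope inscribed in $\{q=0\}$.
\end{lemma}

\begin{proof}
The form $q$ is negative on every non-negative combination of the $v_i$ with at least two non-zero coefficients. Hence the cone generated by the $v_i$ is pointed, each $v_i$ spans an extreme ray, and $q$ vanishes only on these rays.
\end{proof}

\subsection{Signatures}

We say that $q$ has \emph{signature} $(a,b)$ if it has $a$ positive and $b$ negative eigenvalues. It is degenerate when $a+b<d+1$. By \eqref{eq:gram}, two vertices span a plane of signature $(1,1)$. Three vertices have negative Gram determinant, so they span a subspace of signature $(2,1)$.

In particular $a\geq2$. The sphere therefore corresponds to the signature $(d,1)$, and the cylinder to $(d-1,1)$. The hyperboloid corresponds to $(d-1,2)$ or $(2,d-1)$, according to the side on which the polytope lies. When $d=3$ these are the only possibilities. An \emph{ideal polytope in} $\mathbb H^{d-m,m}$ is a polytope inscribed with signature $(d-m,m+1)$.

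Every face of an inscribed polytope is inscribed in the quadric obtained by restricting $q$ to its linear span.

\subsection{Transition from the cylinder}

The next fact is not used later, but it shows which part of the three-dimensional theorem survives. It is an elementary instance of Danciger's transition \cite{Danciger}.

\begin{prop}\label{prop:transition}
A simplicial polytope inscribed in the cylinder is inscribable in the sphere and in the hyperboloid.
\end{prop}

\begin{proof}
By \eqref{eq:gram}, the polytope lies in the affine chart in which \eqref{eq:family} is written. Multiply the first $d-1$ coordinates of each vertex $y$ by $\sqrt{1-ty_d^2}$. The new points lie on the quadric \eqref{eq:family}. For small $|t|$ the inequalities \eqref{eq:gram} persist, and so does the combinatorics, because the polytope is simplicial.
\end{proof}

\subsection{Pyramids and products}

\begin{lemma}\label{lem:operations}
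Let $\cP$ and $\cP'$ be inscribed with non-degenerate signatures $(a,b)$ and $(a',b')$. Then the pyramid over $\cP$ is inscribable with signature $(a+1,b)$, and $\cP\times\cP'$ is inscribable with signature $(a+a',b+b'-1)$.
\end{lemma}

\begin{proof}
Choose $w$ in the interior of the cone over $\cP$, with $q(w)=-1$. Then $\langle w,v\rangle<0$ for every vertex $v$. For the pyramid, add to $V$ an orthogonal vector $e$ with $q(e)=1$, and take $w+e$ as apex. Lemma \ref{lem:gram} applies.

For the product, note that $\cP$ lies in the affine chart $w+w^\perp\cong w^\perp$. The form $q_0=q|_{w^\perp}$ has signature $(a,b-1)$, and $q_0\leq1$ on $\cP$, with equality exactly at the vertices. Define $q_0'$ in the same way. Then $\cP\times\cP'$ is inscribed in $\{q_0+q_0'=2\}$.
\end{proof}

\section{Prisms and quadrilaterals}\label{sec:prisms}

We now explain how the faces of a polytope force orthogonality relations. Throughout the section, $\cP$ is inscribed in $\{q=0\}$, where $q$ may be degenerate. Both lemmas are classical.

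\subsection{Centres}

A \emph{prism} of $\cP$ is a 3-face which is combinatorially the product of a triangle and an interval. The three edges that join its two triangles are called \emph{lateral}. We say that an edge \emph{points to} $c$ if the projective line which contains it passes through $c$.

\begin{lemma}\label{lem:prism}
The three lateral edges of a prism point to a common point $c$. This point lies outside $\cP$, and $q(c)>0$.
\end{lemma}

\begin{proof}
The three lines are pairwise coplanar, but do not all lie in one plane. So they are concurrent. Each of them meets $\cP$ in the corresponding edge, and these edges are disjoint, so $c\notin\cP$. If $v$ and $v'$ are the endpoints of a lateral edge, we can thus write $c=v-\lambda v'$ with $\lambda>0$. Then $q(c)=-2\lambda\langle v,v'\rangle>0$.
\end{proof}

We call $c$ the \emph{centre} of the prism. Two prisms with two lateral edges in common have the same centre.

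\subsection{Orthogonality}

\begin{lemma}\label{lem:quad}
Let $v,v',w,w'$ be distinct vertices of $\cP$. Suppose that the lines $vv'$ and $ww'$ meet at $c$, and that the lines $vw$ and $v'w'$ meet at $c'$. Then $\langle c,c'\rangle=0$.
\end{lemma}

\begin{proof}
The four vertices are coplanar, and no three are collinear. After multiplying them by non-zero scalars, we have $v+v'+w+w'=0$. Then $c=v+v'$ and $c'=v+w$ up to scale, and
$$0=q(w')=q(v+v'+w)=2\big(\langle v,v'\rangle+\langle v,w\rangle+\langle v',w\rangle\big)=2\langle c,c'\rangle.\qedhere$$
\end{proof}

The four vertices in Lemma \ref{lem:quad} are not required to form a face.

\section{An obtuse edge in dimension three}\label{sec:three}

Here we construct the polyhedron which will appear as a facet of $\cP_H$.

\subsection{Rivin's theorem}

A \emph{cut} of a graph is the set of edges between a proper non-empty set of vertices and its complement. It is \emph{trivial} if one of the two sides is a single vertex.

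\begin{theorem}[Rivin \cite{Rivin}]\label{teo:rivin}
Let $F$ be a 3-connected planar graph, with a weight $x(e)\in(0,1)$ on each edge $e$. There is a convex ideal polyhedron in $\mathbb H^3$ with graph $F$ and exterior dihedral angles $\pi x(e)$ if and only if:
\begin{enumerate}
\item the weights of the edges at each vertex add up to $2$;
\item every non-trivial cut whose two sides are connected has total weight greater than $2$.
\end{enumerate}
\end{theorem}

\subsection{The graph}

Let $G$ be Grinberg's graph on $46$ vertices \cite{Grinberg}. We use the following properties. It is planar, cubic and 3-connected, and all its cuts with three edges are trivial. It has $21$ pentagonal faces and no Hamiltonian cycle. Fix a vertex $g$ of $G$.

Label the vertices of the cube $r_0,\ldots,r_3,s_0,\ldots,s_3$, so that its edges are the $r_is_j$ with $i\neq j$. Remove $r_0$ from the cube and $g$ from $G$. Join $s_1,s_2,s_3$ to the three former neighbours of $g$ by three disjoint edges, which we call \emph{bridges}. The result is a cubic 3-connected planar graph $F_0$.

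Finally, let $F$ be obtained from $F_0$ by adding the diagonal
$$\sigma=r_1r_2$$
of the face $r_1s_0r_2s_3$. The two faces of $F$ adjacent to $\sigma$ are triangles.

\begin{prop}\label{prop:F}
The graph $F$ has the following properties.
\begin{enumerate}
\item It is the graph of a convex ideal polyhedron in $\mathbb H^3$.
\item In every such polyhedron, the interior dihedral angle at $\sigma$ is greater than $\pi/2$.
\item A polyhedron with graph $F$ is inscribable in no quadric other than the sphere.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x$ be weights on $F$ which add up to $2$ at each vertex, and let $\beta$ be the total weight of the bridges. Add the equations at $s_0,s_1,s_2,s_3$ and subtract those at $r_1,r_2,r_3$. The edges $r_is_j$ cancel, and we obtain
\begin{equation}\label{eq:bridge}
\beta-2x(\sigma)=2.
\end{equation}
For the weights of an ideal polyhedron we have $\beta<3$, hence $x(\sigma)<1/2$. This proves (2).

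For (1), we first determine the cuts of $F_0$ with three edges. They correspond to the 3-cycles of the dual triangulation. The latter is obtained by gluing the octahedron and the dual of $G$ along a triangle, and every 3-cycle lies in one of the two pieces. In both pieces all 3-cycles bound faces. So every non-trivial cut of $F_0$ has at least four edges, except the one formed by the bridges.

The constant weight $2/3$ on $F_0$ adds up to $2$ at each vertex. Since $F_0$ is connected and contains a pentagon, the linear map which sends edge weights to vertex sums is surjective. Therefore, for small $\delta>0$, there are weights on $F$ with vertex sums $2$, such that $x(\sigma)=\delta$ and all other weights are close to $2/3$. The bridges have total weight $2+2\delta$ by \eqref{eq:bridge}. Every other non-trivial cut contains four edges of $F_0$, and so has weight greater than $2$. Theorem \ref{teo:rivin} gives (1).

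A Hamiltonian cycle of $F$ would use exactly two bridges. It would then contain a path through all the vertices of $G\smallsetminus\{g\}$ joining two neighbours of $g$, and $G$ would be Hamiltonian. So $F$ is not Hamiltonian, and (3) follows from the theorem of \cite{DMS} stated in the introduction.
\end{proof}

\section{The three polytopes}\label{sec:examples}

In this section we prove Theorem \ref{teo:main}, one quadric at a time.

\subsection{The hyperboloid}\label{sec:H}

We begin with $d=4$. Let $E=\R^3$ with the form $q_E(x)=x_1^2+x_2^2-x_3^2$. On $V=\R\oplus E\oplus\R$ consider the form
$$q(\alpha,x,\gamma)=q_E(x)-\alpha\gamma,$$
which has signature $(3,2)$. The vectors $\hat x=(1,x,q_E(x))$ and $\infty=(0,0,1)$ are null, and
\begin{equation}\label{eq:lift}
\langle\hat x,\hat y\rangle=-\tfrac12\,q_E(x-y),\qquad\langle\hat x,\infty\rangle=-\tfrac12.
\end{equation}

Let $\cF$ be an ideal hyperbolic polyhedron with graph $F$, and let $\theta\in(\pi/2,\pi)$ be its angle at $\sigma$. Define $h>0$ by $\sinh^2h=-\cos\theta$, and put
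$$u_k=\left(\cosh h\,\cos\tfrac{k\pi}2,\ \cosh h\,\sin\tfrac{k\pi}2,\ \sinh h\right),\qquad k\in\mathbb Z/4\mathbb Z.$$
These are unit vectors of $E$, and consecutive ones have product $\cos\theta$. So they generate a convex cone $C$ whose four faces are Euclidean sectors of angle $\theta$. The boundary of $C$ is the graph
$$x_3=\tanh h\,\big(|x_1|+|x_2|\big).$$
Since $\sinh^2h<1$, the Lipschitz constant $\sqrt2\tanh h$ is less than $1$. Hence
\begin{equation}\label{eq:spacelike}
q_E(x-y)>0\qquad\text{for all distinct }x,y\in\partial C.
\end{equation}

Place $\cF$ in the upper half-space model so that $\sigma$ joins $0$ to $\infty$. Its remaining vertices lie in a plane sector of angle $\theta$, with exactly one on each bounding ray. Identify this sector isometrically with a face of $C$, and reflect in the planes $x_1=0$ and $x_2=0$. Together with the origin, we get a finite set $X\subset\partial C$ which meets each face of $C$ in a copy of the set of vertices of $\cF$ other than $\infty$.

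We define $\cP_H$ as the convex hull of $\infty$ and of the points $\hat x$ with $x\in X$. By \eqref{eq:lift}, \eqref{eq:spacelike} and Lemma \ref{lem:gram}, it is inscribed with signature $(3,2)$.

The projection $V\to E$ has kernel spanned by $\hat0$ and $\infty$, and maps the cone over $\cP_H$ onto $C$. So $\hat0$ and $\infty$ span an edge of $\cP_H$, which we also call $\sigma$, and this edge lies in exactly four facets. Each of them spans a subspace of signature $(3,1)$, and is a copy of $\cF$. Consecutive ones meet in a triangle.

\begin{prop}\label{prop:H}
Every inscribed realisation of $\cP_H$ has signature $(3,2)$.
\end{prop}

\begin{proof}
Consider a realisation inscribed with signature $(a,b)$. By Proposition \ref{prop:F}(3), each of the four facets around $\sigma$ spans a subspace of signature $(3,1)$. In particular $a\geq3$.

The edge $\sigma$ spans a plane of signature $(1,1)$. Let $E'$ be its orthogonal complement, which has dimension $3$. The cone over the polytope projects orthogonally to a pointed cone in $E'$ with four extreme rays $u_1',\ldots,u_4'$, in cyclic order. Hence there are positive numbers $\lambda_k$ such that
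$$y:=\lambda_1u_1'+\lambda_3u_3'=\lambda_2u_2'+\lambda_4u_4'.$$
The vectors $u_k'$ and $u_{k+1}'$ span a Euclidean plane, and the angle between them is the dihedral angle at $\sigma$ of the corresponding facet. By Proposition \ref{prop:F}(2) we have $\langle u_k',u_{k+1}'\rangle<0$ for all $k$. Therefore
$$q(y)=\langle\lambda_1u_1'+\lambda_3u_3',\ \lambda_2u_2'+\lambda_4u_4'\rangle<0.$$
Thus both $E'$ and the plane of $\sigma$ contain a negative vector, and $b\geq2$. Since $a+b\leq5$, the signature is $(3,2)$.
\end{proof}

For $d>4$, take the $(d-4)$-fold pyramid over this 4-polytope. By Lemma \ref{lem:operations}, it is inscribable with signature $(d-1,2)$. By Proposition \ref{prop:H}, applied to the base, every inscribed realisation has $b\geq2$. This excludes the sphere and the cylinder, and proves the statements of Theorem \ref{teo:main} about $\cP_H$.

\begin{remark}
Grinberg's graph is only needed for Proposition \ref{prop:F}(3). With the graph of the tetrahedron in its place, the construction gives a 4-polytope with $30$ vertices which is inscribed in the hyperboloid and is not inscribable in the sphere.
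\end{remark}

\subsection{The cylinder}\label{sec:C}

Let $e_1,\ldots,e_{d-3}$ be the standard basis of $\R^{d-3}$, and identify $\R$ with $\R e_1$. Put
$$A=\{-3,-1,1,3\},\qquad B=A\cup\{e_2,\ldots,e_{d-3}\}\subset\R^{d-3},$$
so that $B$ has $d$ elements. We define $\cP_C\subset\R^d$ as the convex hull of the points
$$p(s,t)=\left(s,\ t,\ s^2+|t|^2,\ s^3+2t_1^3\right),\qquad(s,t)\in A\times B.$$
These points lie on the quadric $y_1^2+\ldots+y_{d-2}^2=y_{d-1}$, which has signature $(d-1,1)$. As in \eqref{eq:lift}, their pairwise products are negative. So $\cP_C$ is inscribed in the cylinder.

We now find some prisms of $\cP_C$. A linear function on $\R^d$ whose last two coefficients are $(\lambda,\mu)$ takes at $p(s,t)$ the value
$$\big(\lambda s^2+\mu s^3+\alpha s\big)+\big(\lambda|t|^2+2\mu t_1^3+\beta\cdot t\big).$$
It is therefore minimal on a product $A'\times B'$, which spans a face. The sets $A'$ and $B'$ are controlled independently by $\alpha$ and $\beta$. Moreover, each $e_j$ with $j\geq2$ can be included in $B'$ or excluded from it, by adjusting $\beta_j$.

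\begin{lemma}\label{lem:Cprisms}
The following sets $A'\times B'$ span prisms of $\cP_C$.
\begin{enumerate}
\item $A'$ is a pair of consecutive elements of $A$, and $B'$ is one of $\{-3,-1,1\}$, $\{-1,1,3\}$, $\{-1,1,e_j\}$ with $j\geq2$.
\item $A'$ is $\{-3,-1,1\}$ or $\{-3,1,3\}$, and $B'$ is one of $\{-3,1\}$, $\{1,3\}$, $\{1,e_j\}$ with $j\geq2$.
\item $A'$ is $\{-1,1,3\}$ or $\{-3,-1,3\}$, and $B'=\{-1,3\}$.
\end{enumerate}
Moreover, $\{1\}\times(B\smallsetminus\{3\})$ spans a face which is a simplex.
\end{lemma}

\begin{proof}
Here are the values at $-3,-1,1,3$ of the relevant functions:
$$\begin{array}{c|c|c}
(\lambda,\mu)&\lambda s^2+\mu s^3&\lambda t^2+2\mu t^3\\ \hline
(6,1)&27,\ 5,\ 7,\ 81&0,\ 4,\ 8,\ 108\\
(1,0)&9,\ 1,\ 1,\ 9&9,\ 1,\ 1,\ 9\\
(3,1)&0,\ 2,\ 4,\ 54&-27,\ 1,\ 5,\ 81\\
(-1,1)&-36,\ -2,\ 0,\ 18&-63,\ -3,\ 1,\ 45
\end{array}$$
The possible sets $A'$ and $B'\cap A$ are read off from the lower convex hulls of the graphs.

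In the first two rows the function of $s$ is strictly convex on $A$, so $A'$ can be any single element or any consecutive pair. The first row allows $B'\cap A=\{-3,-1,1\}$, and the second allows $\{-1,1\}$. The third row allows $A'=\{-3,-1,1\}$ and the fourth allows $A'=\{-3,1,3\}$. In both of these rows, $B'\cap A$ can be $\{-3,1\}$, $\{1,3\}$ or $\{1\}$. The remaining cases follow from the symmetry $(s,t_1)\mapsto(-s,-t_1)$.

Each face in (1)--(3) is the Minkowski sum of a triangle and of a segment not parallel to it, hence a prism. The last face comes from the first row, and its vertices are affinely independent.
\end{proof}

\begin{prop}\label{prop:C}
If a realisation of $\cP_C$ is inscribed in $\{q=0\}$, then $q$ is degenerate.
\end{prop}

\begin{proof}
We keep the notation $p(s,t)$ for the vertices of the realisation. Let $T_A$ be the path with vertices $-3,-1,1,3$, in this order. Let $T_B$ be the spanning tree of $B$ with edges $\{-3,1\}$, $\{1,3\}$, $\{3,-1\}$ and $\{1,e_j\}$ for $j\geq2$.

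Fix an edge $ss'$ of $T_A$. The prisms of Lemma \ref{lem:Cprisms}(1) with $A'=\{s,s'\}$ have two lateral edges in common. So they have the same centre $a_{ss'}$, which lies on the line $p(s,t)\,p(s',t)$ for every $t\in B$. In the same way, (2) and (3) give for every edge $tt'$ of $T_B$ a point $b_{tt'}$, which lies on the line $p(s,t)\,p(s,t')$ for every $s\in A$. By Lemma \ref{lem:quad}, the subspaces
$$U_A=\operatorname{span}\{a_{ss'}\},\qquad U_B=\operatorname{span}\{b_{tt'}\}$$
are orthogonal.

The four vectors $p(s,1)$ are linearly independent, because three of them form a triangular face and the fourth is not in that face. Similarly, the $d$ vectors $p(1,t)$ are independent, by the last statement of Lemma \ref{lem:Cprisms}. Now, given a tree on a set of independent vectors, choose on the line through each edge a point other than the endpoints. These points are independent, as one sees by removing the leaves one at a time. Hence $\dim U_A=3$ and $\dim U_B=d-1$.

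So $\dim U_A+\dim U_B=d+2>\dim V$. For orthogonal subspaces, this is only possible if $q$ is degenerate.
\end{proof}

\subsection{The sphere}\label{sec:S}

Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$, with indices taken modulo $d$. Fix a small $\varepsilon>0$, and put $h=\sqrt{d-\varepsilon^2}$. To the facet $x_j=\pm1$ of the cube $[-1,1]^d$ we associate a segment $R_j^\pm$, which we call its \emph{roof}:
\begin{align*}
R_j^+&=[\,he_j-\varepsilon e_{j+1},\ he_j+\varepsilon e_{j+1}\,],\\
R_j^-&=[\,-he_j-\varepsilon e_{j+2},\ -he_j+\varepsilon e_{j+2}\,].
\end{align*}
We define $\cP_S$ as the convex hull of the cube and of the $2d$ roofs. It is inscribed in the sphere of radius $\sqrt d$. By a \emph{square} we mean a 2-face of the cube, and by an \emph{$i$-edge} an edge of the cube parallel to $e_i$. These need not be faces of $\cP_S$.

\begin{lemma}\label{lem:Sprisms}
Let $R=R_j^s$ be a roof parallel to $e_i$, and let $\Sigma$ be a square parallel to $e_i$ in the facet $x_j=s$.
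\begin{enumerate}
\item If $d\geq5$, the convex hull of $R\cup\Sigma$ is a prism of $\cP_S$, with lateral edges parallel to $e_i$.
\item If $d=4$ and $\Sigma=\{x_j=s,\ x_k=s'\}$, the same holds provided that $R_k^{s'}$ is not parallel to $e_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The square $\Sigma$ is defined by $x_j=s$ and by $d-3$ further equations $x_k=s_k$, where $k\neq i$. Put
$$L(x)=sx_j+w\sum_ks_kx_k,\qquad w=\frac{h-1}{d-3}.$$
On the cube we have $L\leq h$, with equality exactly on $\Sigma$. Moreover $L=h$ on $R$. It remains to check that $L<h$ on the other roofs.

If $d\geq5$, then $w<(\sqrt d-1)/(d-3)<1$. On the other roofs $L\leq wh+\varepsilon$, which is less than $h$ for small $\varepsilon$. If $d=4$, then $w=h-1<1$. By assumption $L=wh$ on $R_k^{s'}$, while $L\leq\varepsilon$ on all the remaining roofs.
\end{proof}

\begin{prop}\label{prop:S}
Every inscribed realisation of $\cP_S$ has signature $(d,1)$.
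\end{prop}

\begin{proof}
Fix an inscribed realisation, and label its vertices by those of $\cP_S$. We claim that for each $i$ there is a point $c_i$, with $q(c_i)>0$, such that:
\begin{itemize}
\item[(a)] every $i$-edge with $x_{i-2}=-1$ points to $c_i$;
\item[(b)] if $j\neq i,i\pm1$, every $i$-edge with $x_{i-1}=x_{j-1}=1$ points to $c_i$.
\end{itemize}
Note that the roofs parallel to $e_i$ are $R_{i-1}^+$ and $R_{i-2}^-$.

Suppose first that $d\geq5$. Two prisms of Lemma \ref{lem:Sprisms} with the same roof have the same centre as soon as their squares share an $i$-edge. Since the graph of the $(d-2)$-cube is connected, all prisms with a given roof have the same centre. The facets $x_{i-1}=1$ and $x_{i-2}=-1$ contain a common square parallel to $e_i$, so the two roofs give the same centre $c_i$. All the $i$-edges of these two facets point to it, which proves (a) and (b).

Suppose now that $d=4$. By cyclic symmetry we may take $i=4$. Lemma \ref{lem:Sprisms}(2) gives the following five prisms, in which a square is described by the coordinates $(x_1,x_2,x_3)$ of its two 4-edges:
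$$\begin{array}{c|ccccc}
\text{roof}&R_2^-&R_2^-&R_2^-&R_3^+&R_3^+\\ \hline
\text{square}&(\pm,-,-)&(-,-,\pm)&(\pm,-,+)&(\pm,-,+)&(+,\pm,+)
\end{array}$$
Indeed, $R_3^-$, $R_1^-$ and $R_3^+$ are not parallel to $e_2$, while $R_2^-$ and $R_1^+$ are not parallel to $e_3$. Consecutive prisms in the table share two lateral edges, so all five have the same centre $c_4$. The first three give (a), and the last gives (b). The claim is proved.

We now show that $c_i$ and $c_j$ are orthogonal when $i\neq j$. By Lemma \ref{lem:quad}, it is enough to find a square whose $i$-edges point to $c_i$ and whose $j$-edges point to $c_j$. If $j=i+1$, take a square parallel to $e_i$ and $e_j$ with $x_{i-2}=x_{i-1}=-1$, and apply (a). If $j\neq i\pm1$, take one with $x_{i-1}=x_{j-1}=1$, and apply (b).

Therefore $c_1,\ldots,c_d$ span a positive definite subspace of dimension $d$. Since $q$ takes negative values, its signature is $(d,1)$.
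\end{proof}

This completes the proof of Theorem \ref{teo:main}.

\section{Quadrics of higher index}\label{sec:index}

We now deduce Theorem \ref{teo:index}, by showing that timelike directions add up under suitable products.

\subsection{The index of a product}

The \emph{index} $\ind(\cP)$ of an inscribable polytope is the least $b$ such that $\cP$ is inscribable with some signature $(a,b)$, possibly degenerate.

\begin{defi}
A \emph{fan} of $\cP$ consists of a vertex $v_0$ and of some of its neighbours $v_1,\ldots,v_n$, such that:
\begin{itemize}
\item the vectors $v_0,\ldots,v_n$ span the ambient space in every realisation of $\cP$;
\item the pairs $ij$ for which $v_0v_iv_j$ is a triangular face form a connected graph on $\{1,\ldots,n\}$.
\end{itemize}
\end{defi}

A pyramid has a fan at its apex. The 4-polytope $\cP_H$ has a fan at an endpoint of $\sigma$, given by the four triangles which contain $\sigma$.

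\begin{prop}\label{prop:product}
Let $\cP$ and $\cP'$ have fans, and suppose that $\cP\times\cP'$ is inscribable. Then
$$\ind(\cP\times\cP')\geq\ind(\cP)+\ind(\cP')-1.$$
\end{prop}

\begin{proof}
Let $(v_i)$ and $(w_j)$ be the two fans, and fix an inscribed realisation of the product. Put $o=(v_0,w_0)$.

For a fixed $i\geq1$, the products of the edge $v_0v_i$ with the triangles $w_0w_jw_k$ are prisms. By connectedness they have the same centre $a_i$, and the edge $v_0v_i\times\{w_j\}$ points to $a_i$ for every $j\geq0$. Exchanging the factors, we get points $a_j'$. By Lemma \ref{lem:quad}, the subspaces $U=\operatorname{span}\{a_i\}$ and $U'=\operatorname{span}\{a'_j\}$ are orthogonal.

The faces $\cP\times\{w_0\}$ and $\{v_0\}\times\cP'$ span $U+\R o$ and $U'+\R o$. So these two spaces contain negative definite subspaces $N$ and $N'$, of dimensions $\ind(\cP)$ and $\ind(\cP')$. We need a negative definite subspace of dimension at least $\dim N+\dim N'-1$.

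If $N\subset U$, we take the orthogonal sum $N\oplus(N'\cap U')$, and similarly if $N'\subset U'$. Otherwise, choose $u\in U$ and $u'\in U'$ such that $o+u\in N$ is orthogonal to $N\cap U$, and $o+u'\in N'$ is orthogonal to $N'\cap U'$. The vector $z=o+u+u'$ is orthogonal to both $N\cap U$ and $N'\cap U'$. Since $q(o)=0$ and $\langle u,u'\rangle=0$, we have
$$q(z)=q(o+u)+q(o+u')<0.$$
Hence $(N\cap U)\oplus(N'\cap U')\oplus\R z$ is the required subspace.
\end{proof}

\subsection{Proof of Theorem \ref{teo:index}}

Let $\cQ_1$ be the 4-polytope $\cP_H$, and let $\cQ_{m+1}$ be the product of $\cP_H$ with the pyramid over $\cQ_m$. Then $\cQ_m$ has dimension $5m-1$. By Lemma \ref{lem:operations}, it is inscribable with signature $(4m-1,m+1)$.

We have $\ind(\cP_H)=2$ by Proposition \ref{prop:H}, and the index of a polytope is at least that of any of its faces. So Proposition \ref{prop:product} gives $\ind(\cQ_m)\geq m+1$, by induction on $m$.

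For $d>5m-1$, an iterated pyramid over $\cQ_m$ is inscribable with signature $(d-m,m+1)$, and still has index at least $m+1$. The proof is complete. \qed

\end{document}
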